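# A Critical Mass for the Granular Gas Phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** The steady Boltzmann equation for inelastic hard spheres is studied in a disc or ball with a thermal wall, without any hydrodynamic closure. For every coefficient of restitution $e<1$, the optical depth of a spherically symmetric steady state is shown to grow at most logarithmically towards the center. Consequently such states do not exist above a finite critical mass, which is at most of order $(1-e)^{-1}\log[2/(1-e)]$. They do exist at small mass. The boundary of the gas-like region of the granular phase diagram is thus a property of the kinetic equation itself, and it persists at arbitrary inelasticity.

---

A granular gas heated through the wall of its container is cold and dense far from that wall. One may ask how many grains the wall is able to keep in the gaseous state. In this paper we prove that, for symmetric steady states of the Boltzmann equation, the number is finite.

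Consider $N$ grains of diameter $a$ and total cross-section $\Sigma\propto a^{d-1}$ in a ball of radius $L$, in dimension $d\ge2$. The coefficient of restitution is $e\in[0,1)$, and $\varepsilon=1-e$. We measure lengths in units of $L$ and the density $\rho$ in units of $1/(\Sigma L)$. The mass and the optical depth are then

$$M=\int\rho\,dx=\frac{N\Sigma}{L^{d-1}},\qquad \tau(r)=\int_r^1\rho(t)\,dt .$$

Throughout, $c$ and $C$, with or without indices, are positive constants depending only on $d$. Our result is the following.

*Every spherically symmetric steady state satisfies*

$$\tau(r)\le\frac C\varepsilon\log\frac2{\varepsilon r},\qquad 0<r<1, \tag{1}$$

*and therefore*

$$M\le\frac C\varepsilon\log\frac2\varepsilon . \tag{2}$$

*Every mass $M\le c$ is the mass of such a state.*

No smallness, no closeness to a Maxwellian and no pointwise bound on the solution is assumed. The wall temperature and the ratio $L/a$ do not appear in (1) or (2).

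The question goes back to Esipov and Pöschel [1]. They divided the plane $(M,\varepsilon)$ by a clustering line $\varepsilon\sim M^{-2}$, following Goldhirsch and Zanetti [2], and a collapse line $\varepsilon\sim M^{-1}$, following McNamara and Young [3]. For a heated container they argued from dilute hydrodynamics that a steady gas requires $\varepsilon^{1/2}\int\rho\,dr\lesssim\ln(L/a)$. Later treatments of wall-heated clusters [4,5] also use hydrodynamics and simulation. Such descriptions are confined to nearly elastic grains, and can fail in wall-heated systems [6]. Special kinetic states with a linear temperature profile were investigated in [7].

Rigorous results on inelastic steady states concern mainly a gas forced in the bulk [8,9], or the homogeneous cooling state [10,11], whose exponential tail was predicted in [1]. For elastic gases with diffuse walls there are existence theorems [12,13], and at an isothermal wall the Maxwellian is a steady state of any mass. We know of no earlier proof that inelasticity bounds the mass. The power of $\varepsilon$ in (1) is weaker than the hydrodynamic prediction, and we return to this at the end.

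We begin with the kinetic equation,

$$v\cdot\nabla_xf=Q^+-\nu f,\qquad |x|<1 . \tag{3}$$

With $u=v-v_*$ and $\beta=(1+e)/2$, a collision produces the velocities $v'=v-\beta(u\cdot n)n$ and $v_*'=v_*+\beta(u\cdot n)n$. Then $\nu=\int|u|f_*\,dv_*$ and

$$\int Q^+\phi\,dv=\iiint(u\cdot n)_+\,\phi(v')ff_*\,dn\,dv\,dv_* .$$

The measure $dn$ on the unit sphere is normalized by $\int(u\cdot n)_+dn=|u|$. By symmetry, $\phi(v')$ may be replaced by $\phi(v_*')$.

Write $r=|x|$, and let $v_r$ and $v_t$ be the radial and tangential parts of $v$. Put $\mu=v_r/|v|$. The impact parameter $b=r\sqrt{1-\mu^2}$ is constant in free flight. At the wall,

$$f=\Phi\,\mathcal M(v)\quad\text{for }v_r<0,\qquad \Phi=\int_{v_r>0}v_rf\,dv ,$$

where $\mathcal M\propto\exp(-|v|^2/2)$ has unit one-way flux.

Let $m_k=\int|v|^kf\,dv$, so that $\rho=m_0$. By a *spherically symmetric steady state* we mean a distributional solution $f\ge0$ of this problem such that $f(Ox,Ov)=f(x,v)$ for all orthogonal $O$, and $\rho$, $m_3$, $\rho m_1$, $\rho m_3$ are integrable over the ball. The last two conditions say that the total collision rate and dissipation are finite. Both collision terms are then integrable with weight $1+|v|^2$, so (3) holds along almost every straight line.

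For a rotation invariant function $\phi(x,v)$ we set

$$\langle\phi\rangle=r^{d-1}\!\int\phi f\,dv,\qquad \mathcal G[\phi]=r^{d-1}\!\int\phi\,Q^+dv,\qquad \mathcal C[\phi]=\mathcal G[\phi]-\langle\nu\phi\rangle .$$

The test functions used below are absolutely continuous along the relevant lines and grow at most like $|v|^2$. For them,

$$\frac d{dr}\langle v_r\phi\rangle=\langle v\cdot\nabla_x\phi\rangle+\mathcal C[\phi]. \tag{4}$$

If $|\phi|\le|v|^k$ with $k=1$ or $2$, then $|\mathcal C[\phi]|\le C\rho\langle|v|^{k+1}\rangle$. The four basic moments are

$$P=\langle v_r^2\rangle,\qquad W=\langle|v|^2\rangle,\qquad U=\langle|v|^3\rangle,\qquad Y=-\langle v_r|v|^2\rangle .$$

We call $P$ the pressure and $Y$ the inward heat flux.

Taking $\phi=1$ gives $\langle v_r\rangle=0$. The mean velocity therefore vanishes, and $\rho|v|\le\nu\le\rho|v|+m_1$. Taking $\phi=v_r$ gives

$$P'=(W-P)/r\ge0,\qquad (rP)'=W . \tag{5}$$

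A collision dissipates $\frac12(1-e^2)(u\cdot n)^2$ of $|v|^2+|v_*|^2$. Hence $\phi=|v|^2$ and Jensen's inequality give $Y'\ge c_0\varepsilon\rho U\ge c_0\varepsilon\rho Y$. The equation holds across the origin, so $Y(0+)=0$ and $Y\ge0$.

At the wall, the outgoing energy flux is thus no larger than the incoming one. The outgoing pressure is bounded by the geometric mean of the mass and energy fluxes. It follows that

$$c\Phi\le P(1)\le C\Phi,\qquad 0\le Y(r)\le C\Phi\exp(-c_0\varepsilon\tau(r)). \tag{6}$$

If $\Phi=0$, then $W=0$ and $f=0$. We exclude this case.

We also need a bound on collisions in terms of pressure. Since $|v'_r|+|v'_{*r}|\ge|u\cdot n||n_r|-|u_r|$, we have

$$\int(u\cdot n)_+\big(|v'_r|+|v'_{*r}|-|v_r|-|v_{*r}|\big)dn\ge c|u|^2-C(v_r^2+v_{*r}^2).$$

So $\mathcal C[|v_r|]\ge c\rho W-C\rho P$, and (4) gives $\langle v_r|v_r|\rangle'\ge-P'+c\rho W-C\rho P$. Integration yields

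$$\int_r^t\rho W\le C\,\big(1+\tau(r)-\tau(t)\big)P(t),\qquad r<t . \tag{7}$$

We can now explain the mechanism behind (1). Let $X=\langle|v|v_r^2\rangle\le U$. Equation (4) with $\phi=|v|v_r$ gives $X'\ge-C\rho U$. Suppose $\tau(r)\ge1$, and choose $r'>r$ with $\tau(r')=\tau(r)-1$. Then $X(r)\le U(t)+C\int_r^{r'}\rho U$ for almost every $t\in[r,r']$. Averaging with the measure $\rho\,dt$, we get

$$X(r)\le C\int_r^{r'}\rho U\le C\varepsilon^{-1}Y(r').$$

By Hölder's inequality $P^3\le\rho X^2$. Together with (6) this gives

$$\rho\ge c\,\varepsilon^2\Phi^{-2}P^3\exp(2c_0\varepsilon\tau)\qquad\text{where }\tau\ge1 . \tag{8}$$

Gas that is screened from the heat but still bears the pressure must be dense. It then screens the gas behind it even more, and this runaway cannot be completed before the center is reached.

Two estimates turn this into a proof. The first says that pressure is always transmitted inwards. There is $B=B(d)$ such that

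$$P(r)\ge c\,r^B\Phi . \tag{9}$$

The second says that an opaque gas cannot withdraw from the wall. With $K=1+\tau(r/2)$, and for a sufficiently large $C_2$,

$$\tau(r)\ge C_2\log(2/r)\quad\Longrightarrow\quad\Phi\ge c\,(r/K)^C . \tag{10}$$

Assume these for the moment. If the hypothesis of (10) fails, (1) holds. Otherwise $\tau(r)\ge1$, and (8) and (9) give, for $t<r$,

$$\frac d{dt}\exp(-2c_0\varepsilon\tau(t))\ge c\,\varepsilon^3\Phi\,t^{3B}.$$

Integrating over $r/4<t<r/2$ and using (10), we obtain

$$\varepsilon K\le C\log K+C\log\frac2{\varepsilon r}.$$

Since $C\log K\le\varepsilon K/2+C'\log(2/\varepsilon)$, this proves (1). Inequality (2) follows from $\int_0^1\rho\,r^{d-1}dr=(d-1)\int_0^1\tau\,r^{d-2}dr$. This is where $d\ge2$ is essential.

The proofs of (9) and (10) use two elementary tools. The first is an estimate along rays. A ray is a straight line together with a velocity $v$ parallel to it. Rays carry the measure $|v|\,dx_\perp dv/|S^{d-1}|$, and $s$ denotes arc length.

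Let $\phi\ge0$ satisfy $d\phi/ds\le\rho\phi/2+\zeta$ with $\zeta\ge0$. Since $\nu\ge\rho|v|$,

$$\frac{d(\phi f)}{ds}+\frac{\rho\,\phi f}2\le\frac{\phi Q^+}{|v|}+\zeta f .$$

Let $S$ be the integral over all rays of $\sup_s\phi f$. Then

$$S+\int\rho\langle|v|\phi\rangle dr\le C\,\Phi\!\int_{v_r<0}\!|v_r|\,\phi|_{r=1}\,\mathcal M\,dv+C\int\big(\mathcal G[\phi]+\langle|v|\zeta\rangle\big)dr . \tag{11}$$

A ray crosses each sphere at most twice. For $\eta\le1/2$, its part with $|\mu|\le\eta$ has $\int ds/r\le C\eta$. Therefore

$$\langle|v_r|\phi\rangle\le2S,\qquad\int\langle|v|\phi\,1_{|\mu|\le\eta}\rangle\frac{dr}r\le C\eta S . \tag{12}$$

The second tool shows that collisions cannot focus particles into a narrow band of directions. It rests on a form of Cartan's lemma. If $\Pi\not\equiv0$ is a polynomial of degree at most four on the unit sphere, then

$$\big|\{n:|\Pi(n)|\le\delta\max|\Pi|\}\big|\le C\delta^{1/8}. \tag{13}$$

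Indeed, on a great circle through a maximum point, $|\Pi|$ is a constant times a product of at most eight factors $|z-z_i|$, with $|z|=1$. On the set in (13), with $\delta<1$, some factor is at most $\delta^{1/8}(1+|z_i|)$. This confines $z$ to arcs of total length $C\delta^{1/8}$. It remains to integrate over these circles.

Apply (13) to $\Pi(n)=q(v')$, where $q(v)=v_r^2-z|v|^2$ and $z\in[0,1]$. The point $v'$ sweeps a sphere of radius $\beta|u|/2$. Compare the sum of the values of $q$ at the ends of its radial diameter with the same sum for a tangential diameter. The difference is $\beta^2|u|^2/2$, so $\max|\Pi|\ge c|u|^2$.

Put $w^2=|v|^2+|v_*|^2$. If $v'$ lies in the band $|\mu^2-z|\le\eta^2$, then $|\Pi|\le\eta^2w^2$. The integral of $(u\cdot n)_+|v'|$ over such $n$ is therefore at most $C|u|w(\eta w/|u|)^{1/4}\le C\eta^{1/4}w^2$. Hence

$$\mathcal G\big[\,|v|\,1_{|\mu^2-z|\le\eta^2}\big]\le C\eta^{1/4}\rho W . \tag{14}$$

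We now turn to (9). Define radii $r_j$ by $\tau(r_j)+\log(1/r_j)=j$, and put

$$I_j=[r_{j+1},r_j],\qquad\ell_j=\log(r_j/r_{j+1}),\qquad P_j=P(r_j).$$

The cell $I_j$ has optical depth $1-\ell_j$. Pressure could be lost in two ways. A thin opaque shell might support the load like an arch, by means of tangential motion. Or the particles crossing a transparent gap might all miss the core inside it.

We first exclude the arch. If $j\ge2$ and $\bar\ell=\ell_{j-2}+\dots+\ell_{j+2}\le2^{-8}$, we claim that

$$P_j-P_{j+1}\le\int_{I_j}W\frac{dt}t\le C\bar\ell\,P_{j-2}. \tag{15}$$

The first inequality is (5). For the second, write $\bar P=P_{j-2}$. By (5) and (7), both $\int\rho W\,dt$ and $\int W\,dt/t$ over the five cells are at most $C\bar P$.

Fix $r\in I_j$ and let $y(t)=|\tau(t)-\tau(r)|$. For $0<y\le1$, the interval $J(y)=\{t:y(t)\le y\}$ lies strictly inside the five cells. Denote its logarithmic length by $\ell(y)$, and put

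$$y_0=\sup\{y\le1:\ell(y)\ge2^{-8}y^2\}.$$

If $\tau$ is differentiable at $r$, then $y_0>0$. By monotonicity, $\ell(y_0)=2^{-8}y_0^2$, and $\ell(y)\le2^{-8}y^2$ for $y_0\le y\le1$. We introduce the finite quantity

$$\Omega=\bar P+\sup_{y_0\le y\le1}\ \frac1y\int_{J(y)}\rho W .$$

For $y_0\le\eta\le1/2$, consider the rays on which $|\mu|\le\eta/8$ at some radius in $J(\eta)$. Since $b$ is conserved, at radius $t\in J(1)$ such a ray has

$$\mu^2\le\eta^2/64+2\ell\big(\max(\eta,y(t))\big),\qquad\text{so}\qquad|\mu|\le\big(\eta+y(t)\big)/4 .$$

Take $\phi=|v|h$ on these rays and $\phi=0$ on all others, where

$$h=\big[(1+y(t)/\eta)^{-2}-(1+1/\eta)^{-2}\big]_+ .$$

Then $|dh/ds|\le\rho(h+\eta^2)/2$ on $J(1)$, $h=0$ outside $J(1)$, and $h\ge c$ on $J(\eta)$. By (14), the right side of (11) is at most

$$C\int h\,(\eta+y)^{1/4}\rho W+C\eta^2\bar P\le C\Omega\sum_{i\ge0}4^{-i}(2^i\eta)^{5/4}+C\eta^2\bar P\le C\eta^{5/4}\Omega .$$

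Write $E_\eta=\{|\mu|\le\eta/8\}$. Then (11) and (12) give

$$\sup_{J(\eta)}\langle|v_r||v|1_{E_\eta}\rangle+\int_{J(\eta)}\rho\langle|v|^21_{E_\eta}\rangle\,dt+\frac1\eta\int_{J(\eta)}\langle|v|^21_{E_\eta}\rangle\frac{dt}t\le C\eta^{5/4}\Omega . \tag{16}$$

Let $\eta_1\le1/4$ be a small constant, and let $y_0\le y\le\eta_1$. Apply the first term of (16) to the bands $\eta/16<|\mu|\le\eta/8$ with $\eta=2y,4y,\ldots\le2\eta_1$. Larger values of $|\mu|$ are controlled by the pressure. Summing, we find on $J(y)$

$$\langle|v|^21_{|\mu|>y/8}\rangle\le C\eta_1^{1/4}\Omega+C\eta_1^{-2}\bar P . \tag{17}$$

By (17) and the second term of (16), $y^{-1}\int_{J(y)}\rho W$ obeys the same bound. For $y>\eta_1$ this quantity is at most $C\bar P/\eta_1$. Choosing $\eta_1$ small, we conclude that $\Omega\le C\bar P$.

If $y_0\le\eta_1$, then (17) and the third term of (16) give

$$\int_{J(y_0)}W\frac{dt}t\le C\bar P\big(\ell(y_0)+y_0^2\big)\le C\bar P\,\ell(y_0).$$

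If $y_0>\eta_1$, the same bound is immediate, because $\ell(y_0)\ge c$. Almost every $r\in I_j$ is thus interior to an interval on which the logarithmic average of $W$ is at most $C\bar P$. Any compact set of such points is covered by finitely many of these intervals, with no point covered more than twice. Summing over the cover and exhausting $I_j$ proves (15).

To cross a transparent gap, we need collisions to aim some particles at the center. Let $\omega=-x/r$ and $0<\alpha\le1/2$. Define

$$\Gamma=\{v_r<0,\ |v_t|\le\alpha|v|\},\qquad\phi=|v|1_\Gamma,\qquad F=\langle|v|^21_\Gamma\rangle,\qquad Z=\langle v_r|v|\rangle .$$

We claim that, with $k=12d+11$ and for all sufficiently large $C_1$,

$$\mathcal C[\phi]+\rho\big(C_1\alpha^{-k-1}F+c_1\alpha^kZ\big)\ge c\,\alpha^{k+1}\rho W , \tag{18}$$

where $c$ and $c_1$ do not depend on $C_1$. The term $Z$ is needed because a fast outgoing beam scatters nothing backwards.

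The loss term obeys $\langle\nu\phi\rangle\le\rho F+\rho\sqrt{WF}$. By Young's inequality it is absorbed by the other terms of (18). If $Z\ge\alpha W/32$, nothing more is required. Otherwise the set $H=\{\mu\le\alpha/16\}$ carries at least the fraction $\alpha/64$ of $W$. Since $|Z|\le W$, it suffices to show in this case that

$$\mathcal G[\phi]+\rho F\ge2c_1\alpha^k\rho W . \tag{19}$$

Consider two model collisions of a particle $v\in H$ with $|v|=1$.

(i) The partner is at rest. Tilt $n$ from $\omega$ towards $v_t$ by the angle $\alpha/4$. Then $v\cdot n\ge c\alpha$ and $v_*'=\beta(v\cdot n)n$.

(ii) Here $v\notin\Gamma$, so that $|v_t|\ge\alpha$, and the partner is the mirror image $\bar v=v-2v_t$. Take $n=\cos\vartheta\,v_t/|v_t|+\sin\vartheta\,\omega$, with $\vartheta$ acute and $2\beta\cos^2\vartheta=1-\alpha^2/16$. The tangential part of $v_*'$ is $-\alpha^2v_t/16$. Its component along $\omega$ is

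$$-\mu+|v_t|\sqrt{(1-\alpha^2/16)(2\beta-1+\alpha^2/16)}\ge-\mu+0.24\,\alpha|v_t|\ge\alpha/6 .$$

In both cases $u\cdot n\ge c\alpha$, $|v_*'|\ge c\alpha$, and $v_*'$ lies in the cone with $\alpha/2$ in place of $\alpha$. Now change $n$ and the two incoming velocities by at most $c_2\alpha^2$, with $c_2$ small. We still have $u\cdot n\ge c\alpha$ and $\phi(v_*')\ge c\alpha$. By scaling, every pair within $c_2\alpha^2|v|$ of $(v,0)$ or $(v,\bar v)$ satisfies

$$\int(u\cdot n)_+\phi(v_*')\,dn\ge c\,\alpha^{2d}|v|^2 . \tag{20}$$

Inequality (19) is homogeneous, so we may normalize $\rho=m_2=1$ at the given point. Speeds below $\sqrt\alpha/16$ contribute at most $\alpha/256$ to $m_2$. Hence one of three sets contributes at least $\alpha/256$: the cone $\Gamma$, the part of $H$ with $|v|\ge2/(c_2\alpha^2)$, or the remaining part of $H$ with $|v|\ge\sqrt\alpha/16$.

In the first case (19) is clear. In the second case, the partners with $|v_*|\le2$ have mass at least $3/4$, and (20) gives a gain of at least $c\alpha^{2d+1}$.

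In the third case the set has mass at least $c\alpha^5$. It is covered by $C\alpha^{-5d}$ balls of radius $c_2\alpha^3/16$ centered in it. One of these balls has mass at least $c\alpha^{5d+5}$, and by symmetry so does its mirror image. By (20), collisions between the two give a gain of at least $c\alpha^{10d+10}\alpha^{2d+1}=c\alpha^k$. This proves (19), and hence (18).

Next, fix a target radius $R$. At each $r>R$ use (18) with $\alpha=R/2r$. Then $\Gamma=\{v_r<0,\ b\le R/2\}$, and $\phi$ is constant along rays in the region $r>R$. The flux $F_1=\langle|v_r|\phi\rangle\ge F/2$ thus satisfies $F_1'=-\mathcal C[\phi]$. Also $|Z'|\le C\rho W$. Put

$$\kappa=2C_1\alpha^{-k-1},\qquad\delta=c_1\alpha^k,\qquad h=\exp\Big(-\!\int_R^r\kappa\rho\Big),\qquad g=\int_r^1\delta\rho h .$$

The ratio $\delta/\kappa$ decreases with $r$, so $g\le h\delta/\kappa$. For $C_1$ large, it follows that

$$-(hF_1+gZ)'=h\big(\mathcal C[\phi]+\kappa\rho F_1+\delta\rho Z\big)-gZ'\ge c\,h\,\alpha^{k+1}\rho W .$$

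At the wall, $g=0$ and $F_1\ge cR^{d-1}\Phi$. Integrating, and setting $A=2k+2$, we get for almost every $R$

$$W(R)\ge c\int_R^1(R/r)^AP(r)\,(-h')\,dr+c\,h(1)R^AP(1). \tag{21}$$

By (5) and (7), $\int_{I_{j+1}}W(\rho+1/r)\,dr\le CP_{j+1}$. We can therefore choose $R\in I_{j+1}$ with $W(R)\le CP_{j+1}$. Then $h\ge c$ up to the radius $r_{\max(j-3,0)}$.

In (21), the measure $-h'\,dr$ together with the atom $h(1)$ gives weight $h(r_j)\ge c$ to the interval $[r_j,1]$. If $j\ge3$ and $\ell_{j-3}\le1/2$, it also gives weight at least $c$ to the cell $I_{j-3}$. Since $P$ is nondecreasing, we obtain

$$P_{j+1}\ge c\min_{0\le i\le j}(r_j/r_i)^AP_i, \tag{22}$$

$$P_{j+1}\ge c\,P_{j-2}\qquad\text{if }j\ge3\text{ and }\ell_{j-3}\le1/2 . \tag{23}$$

It remains to combine these bounds. Let $\lambda_j=\ell_{j-3}+\dots+\ell_{j+2}$, with the convention $\ell_i=1$ for $i<0$. If $\lambda_j$ is below a small constant $c_3$, then (15) and (23) give

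$$P_{j+1}\ge(1-C\lambda_j)P_j\ge\exp(-2C\lambda_j)P_j .$$

If $\lambda_j\ge c_3$ we use (22) instead. Choose $B_0\ge\max(A,2C)$ so large that the constant in (22) exceeds $\exp(-B_0c_3)$. In both cases, induction on $j$ gives

$$P_{j+1}\ge P_0\exp\Big(-B_0\sum_{i\le j}\lambda_i\Big).$$

The sum is at most $6\log(1/r_j)+C$. This proves (9) with $B=6B_0$.

We now prove (10). If $\Phi$ were very small, the gas would be a cold target bombarded by rare fast particles from the wall. Each impact turns one fast particle into two, as in the collision cascades of sputtering [14]. More particles would then return to the wall than had left it.

To make this precise, we must show that collisions between two fast particles are negligible. This follows from the bound

$$\|W\|_{L^2(r,1)}\le CK\Phi . \tag{24}$$

To prove it, note that $\int_{r/2}^1\rho W\le CK\Phi$ by (7). Apply (11) with $\phi=|v|1_{b\ge r/2}$. By (12), for $\eta\le1/2$ the function

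$$W_\eta=\langle|v|^21_{\eta/2<|\mu|\le\eta}\rangle$$

has norm at most $C\eta K\Phi$ in $L^1(r,1)$.

Now fix $t\in[r,1]$, and let $\phi$ be $|v|$ times the indicator of $t^2(1-\eta^2)\le b^2\le t^2$. These rays stay outside the radius $r/2$. At each radius, their values of $\mu^2$ lie in an interval of length at most $2\eta^2$. The wall term in (11) is at most $C\eta^2\Phi$, so (14) gives $S\le C\eta^{1/4}K\Phi$. By (12), $W_\eta(t)\le C\eta^{-3/4}K\Phi$.

Interpolation gives $\|W_\eta\|_{L^2}\le C\eta^{1/8}K\Phi$. Summing over dyadic $\eta$, and using $\langle|v|^21_{|\mu|>1/2}\rangle\le4P\le C\Phi$, we obtain (24).

We count fast particles with the weight $\theta(v)=\min(|v|,V)^p$, where $V\le1$. The exponent $p=1+2\gamma\le2$ will be slightly larger than one. We need the following inequality of Povzner type (compare [10]):

$$\mathcal C[\theta]\ge2c_4\,\rho\langle|v|\theta\rangle-Cm_1\langle\theta\rangle . \tag{25}$$

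Suppose first that $v_*=0$ and $p=1$. Momentum conservation gives $|v'|+|v_*'|>|v|$ for almost every $n$, and neither speed exceeds $|v|$. By continuity and compactness in $\beta\in[1/2,1]$, we can choose $\gamma$, $c$ and $c_5$ so that, whenever $|v_*|\le c_5|v|$,

$$\int(u\cdot n)_+\Big[\min\Big(1,\frac{|v'|}{|v|}\Big)^p+\min\Big(1,\frac{|v_*'|}{|v|}\Big)^p\Big]dn\ge(1+c)|u| .$$

For any velocity $w$ we have $\theta(w)\ge\min(1,|w|/|v|)^p\,\theta(v)$. Hence for such pairs

$$\int(u\cdot n)_+\big[\theta(v')+\theta(v_*')-\theta(v)-\theta(v_*)\big]dn\ge c|v|\theta(v)-C|v|\theta(v_*).$$

For $c_5|v|\le|v_*|\le|v|$ the same inequality is trivial, since then $\theta(v)\le C\theta(v_*)$. Integration over all pairs gives (25).

By Hölder's inequality, the last term of (25) at radius $t$ is at most $C(\rho W)^{1-\gamma}(t^{1-d}W^2)^\gamma$. By (24), its integral over $(r,1)$ is at most $CK\Phi\,(r^{1-d}K\Phi)^\gamma$.

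Multiply (4), with $\phi=\theta$, by $\chi(t)=\exp(-c_4\tau(t))-\exp(-c_4\tau(r))$, and integrate over $(r,1)$. We have $\chi'=c_4\rho\exp(-c_4\tau)$ and $|v|\theta\le|v|^2$. Using (7), we obtain

$$c_4\!\int_r^1\!\exp(-c_4\tau)\,\rho\langle|v|\theta\rangle\,dt\le\chi(1)\langle v_r\theta\rangle(1)+C\Phi\,\tau(r)\exp(-c_4\tau(r))+CK\Phi\,(r^{1-d}K\Phi)^\gamma . \tag{26}$$

At the wall the two mass fluxes are equal, and $\theta\le V^p$. Therefore

$$\langle v_r\theta\rangle(1)\le\Phi\int_{v_r<0}|v_r|(V^p-\theta)\mathcal M\,dv\le CV^{p+d+1}\Phi .$$

To bound the left side of (26) from below, we may assume $\Phi\le r^{d-1}$, since otherwise (10) holds. Let $t\ge r$ satisfy $\tau(t)\le1$. By (5) and (6),

$$\int_t^1m_1\le\Big(\tau(t)\,r^{1-d}\!\int_r^1W\Big)^{1/2}\le C .$$

Consider the particles leaving the wall with $1\le|v|\le2$ and $b\le t/2$. On their way to the radius $t$ they are attenuated by a factor no smaller than $\exp(-2\int_t^1(\rho+m_1))\ge c$. So $\langle|v|\theta\rangle(t)\ge cV^pr^{d-1}\Phi$. These radii $t$ have total optical depth one, and the left side of (26) is at least $cV^pr^{d-1}\Phi$.

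Choose $V$ to be a small constant times $r$. The wall term is then absorbed, and division by $\Phi$ leaves

$$c\,r^{d+1}\le C\tau(r)\exp(-c_4\tau(r))+CK(r^{1-d}K\Phi)^\gamma .$$

If $\tau(r)\ge C_2\log(2/r)$ with $C_2$ large, the first term on the right is at most half of the left side. This proves (10), and completes the proof of (1) and (2).

We finally show that the gas-like region is not empty, by a standard contraction argument. Let

$$\|f\|=\int(1+|v|^3)\operatorname*{ess\,sup}_x|f|\,dv .$$

For small $\Phi$, consider the symmetric functions $f\ge0$ with $\|f-\Phi\mathcal M\|\le c\Phi$. If $c$ is small, their collision frequencies $\nu_f$ are bounded below by a constant times $\Phi$. Let $\mathcal Tf$ be the solution $g$ of $v\cdot\nabla g+\nu_fg=Q^+(f,f)$ with inflow $\Phi\mathcal M$.

With zero inflow, the response of this linear equation to a source is at most the supremum of the source in $x$, multiplied by

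$$t_f(v)=C\min(1/|v|,1/\Phi)\le C\Phi^{-7/8}|v|^{-1/8}.$$

Applying (13) to $|v'|^2$ gives $\int(u\cdot n)_+|v'|^{-1/8}dn\le C|u|^{7/8}$. At large $|v|$, the factor $t_f$ compensates the one power of velocity lost in $Q^+$. Hence, for functions $F$ and $G$ of $v$ alone,

$$\|t_fQ^+(F,G)\|\le C\Phi^{-7/8}\|F\|\,\|G\| .$$

Also $|\nu_f|\le C(1+|v|)\|f\|$. It follows that $\|\mathcal Tf-\Phi\mathcal M\|\le C\Phi^{9/8}$, and then that $\|(1+|v|)\,t_f\,\mathcal Tf\|\le C\Phi^{1/8}$.

The difference $\mathcal Tf_1-\mathcal Tf_2$ has zero inflow and the source $Q^+(f_1,f_1)-Q^+(f_2,f_2)-\nu_{f_1-f_2}\mathcal Tf_2$. So $\mathcal T$ is a contraction with constant $C\Phi^{1/8}$.

The fixed point conserves mass. By symmetry its outgoing flux equals $\Phi$ at every point of the wall, so it is a steady state. The same estimates, applied to $f/\Phi$, show that it depends continuously on $\Phi$. Its mass is comparable to $\Phi$, and so every $M\le c$ is attained.

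Returning to the phase diagram, we note that the proof of (1) at radius $r$ used the equation only outside the radius $r/100$, together with $\langle v_r\rangle=0$ and $Y\ge0$. The bound therefore also holds, for $r>100\,r_{\rm core}$, in a symmetric gas surrounding a core of radius $r_{\rm core}$. The core may be of any nature, provided it exchanges no net mass with the gas and supplies no net energy. Adding grains to the system cannot raise the mass outside the radius $100\,r_{\rm core}$ above the bound (2).

It is instructive to compare this with dilute hydrodynamics. There $\rho T$ is constant and $\nabla\cdot(T^{1/2}\nabla T)\propto\varepsilon\rho^2T^{3/2}$. These equations have the singular solution $T\propto r$, $\rho\propto\varepsilon^{-1/2}/r$. Its optical depth down to the particle size is of order $\varepsilon^{-1/2}\ln(L/a)$, as in the criterion of [1], while its mass is finite. This suggests that the logarithm of $r$ in (1) cannot be removed, and that the true critical mass is of order $\varepsilon^{-1/2}$.

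We have not proved that exponent. Our upper bound lies, up to a logarithm, on the line $\varepsilon\sim M^{-1}$, and our lower bound is only a constant. We also make no claim about steady states without spherical symmetry, or about the dynamics by which a condensate forms.

In summary, the condensation threshold of a wall-heated granular gas, previously inferred from nearly elastic hydrodynamics, has been established for symmetric steady states of the Boltzmann equation. It holds at every inelasticity and in every dimension $d\ge2$. The heat flux is screened exponentially in the optical depth, while the pressure is transmitted with at most a power-law loss in the radius. In a disc or a ball these two facts leave room for only a finite mass of gas.

**References**

[1] S. E. Esipov and T. Pöschel, J. Stat. Phys. **86**, 1385 (1997).

[2] I. Goldhirsch and G. Zanetti, Phys. Rev. Lett. **70**, 1619 (1993).

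[3] S. McNamara and W. R. Young, Phys. Fluids A **4**, 496 (1992).

[4] E. L. Grossman, T. Zhou and E. Ben-Naim, Phys. Rev. E **55**, 4200 (1997).

[5] B. Meerson, M. Díez-Minguito, T. Schwager and T. Pöschel, *Close-packed granular clusters: hydrostatics and persistent Gaussian fluctuations*, arXiv:cond-mat/0701449.

[6] Y. Du, H. Li and L. P. Kadanoff, Phys. Rev. Lett. **74**, 1268 (1995).

[7] J. J. Brey, N. Khalil and M. J. Ruiz-Montero, *The Fourier state of a dilute granular gas described by the inelastic Boltzmann equation*, arXiv:0906.0747.

[8] I. M. Gamba, V. Panferov and C. Villani, Commun. Math. Phys. **246**, 503 (2004).

[9] M. Bisi, J. A. Carrillo and B. Lods, J. Stat. Phys. **133**, 841 (2008).

[10] A. V. Bobylev, I. M. Gamba and V. Panferov, J. Stat. Phys. **116**, 1651 (2004).

[11] S. Mischler and C. Mouhot, J. Stat. Phys. **124**, 703 (2006).

[12] L. Arkeryd and A. Nouri, Ann. Fac. Sci. Toulouse Math. **9**, 375 (2000).

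[13] R. Esposito, Y. Guo, C. Kim and R. Marra, Commun. Math. Phys. **323**, 177 (2013).

[14] P. Sigmund, Phys. Rev. **184**, 383 (1969).
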